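\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\germ}{germ}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Flat Walls and the Rigidity of Diffeological Orbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
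We determine when an \'etale groupoid can be recovered from its diffeological orbit space, within a class that contains all smooth actions of countable groups. There is one obstruction: a non-trivial arrow that is infinitely tangent to the identity along a locally separating set. This answers a question of Karshon and Miyamoto, and extends their equivalence of categories for affine quasifolds to all real-analytic and all jet-determined local models. We also give an exact criterion for unique lifting that applies to maps other than local diffeomorphisms. As consequences, the orbit space determines, up to smooth conjugacy, every effective analytic action of a countable group on a simply connected manifold. It determines, up to smooth orbit equivalence, every Anosov flow and every non-degenerate Reeb flow on a closed manifold. The space of geodesics of a closed oriented surface of negative curvature determines the metric up to scale.
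\end{abstract}

\maketitle

\section{Introduction}

A group action, a foliation, or a flow has two smooth quotients. One is a Lie groupoid $G \rra G_0$, taken up to Morita equivalence. The other is the set of orbits $|G|$, with its quotient diffeology. The second records only which points are equivalent, and has no record of the arrows. Nevertheless, Donato and Iglesias \cite{DI} found that it classifies the irrational linear flows on the two-torus. It also determines effective orbifolds \cite{IZKZ}. Karshon and Miyamoto \cite{KM}, following Iglesias-Zemmour and Prato \cite{IZP}, proved that it determines the effective groupoids that are locally given by \emph{affine} actions of countable groups, and that local diffeomorphisms of such orbit spaces lift uniquely.

The last section of \cite{KM} shows that ``affine'' cannot be replaced by ``smooth''. The example there is a diffeomorphism of $\R$ that is infinitely tangent to the identity at one point. The authors suggest that this tangency is the cause of the failure, and they leave open whether their key lemma holds for actions whose elements are determined by their jets. We prove that it does, and we find the exact condition.

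Call an \'etale groupoid \emph{tame} if a path of arrows converges whenever its source and target converge smoothly to points of the same orbit. Every smooth action of a countable group is tame, and so is every Anosov or Reeb flow. A \emph{wall} of a Hausdorff \'etale groupoid is a locally separating set along which non-unit arrows are infinitely tangent to the identity. Precise definitions are in Section \ref{sec:rigid}. Our main result is Theorem \ref{thm:main}, together with Theorem \ref{thm:det}.

\begin{theorem*}
For a tame Hausdorff \'etale groupoid $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has no wall.
\item Every smooth orbit-preserving map from an open subset of $G_0$ to $G_0$ is given by a unique smooth family of arrows.
\item For every Lie groupoid $K$, every local subduction $|K| \to |G|$ lifts to a bibundle, which is unique up to a unique isomorphism.
\end{enumerate}
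If they hold, then every tame effective \'etale groupoid whose orbit space is diffeomorphic to $|G|$ is Morita equivalent to $G$.
\end{theorem*}

Tame groupoids without walls are therefore equivalent, as a category, to their orbit spaces (Theorem \ref{thm:equiv}). They include the effective quasifold groupoids of \cite{KM}. The theorem is a special case of a criterion for the unique lifting of an arbitrary smooth map (Theorems \ref{thm:key} and \ref{thm:lift}). That criterion applies, for instance, to analytic maps that generically avoid the isotropy.

In many cases the orbit space determines more than a Morita class: it determines the manifold and the dynamics. The next statement collects results from Section \ref{sec:dyn}.

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item Two effective real-analytic actions of countable groups on simply connected manifolds are smoothly conjugate if and only if their orbit spaces are diffeomorphic.
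\item Consider two flows on closed connected manifolds, each of which is an Anosov flow, a non-degenerate Reeb flow, or a non-periodic real-analytic Reeb flow. Their orbit spaces are diffeomorphic if and only if some diffeomorphism of the manifolds takes orbits onto orbits.
\item Two closed oriented surfaces of negative curvature are homothetic if and only if their spaces of oriented geodesics are diffeomorphic.
\end{enumerate}
\end{theorem*}

The closest earlier work, after \cite{KM}, is that of Miyamoto \cite{Mi}. He calls an effective \'etale groupoid \emph{lift-complete} if it satisfies (ii) of the main theorem, and he derives an equivalence of categories from this property. He verifies the property for pseudogroups that consist of solutions of a complete, quasi-analytic differential equation, and in particular for Riemannian foliations; see also \cite{LM}. There, as in \cite{KM}, Baire's theorem shows that an orbit-preserving map satisfies the equation on a dense set, and continuity gives it everywhere. A general analytic action, or the holonomy of a flow, comes with no such equation. We study the exceptional set instead, and show that it must produce a wall.

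Applying Baire's theorem a second time, to the exceptional set, is an idea from the theorem of Corominas and Sunyer Balaguer \cite{CS}. Tameness is a variant of Godbillon's homotopy extension property \cite{Go}, which Meigniez \cite{Me} has related to Barre's Q-manifolds \cite{Bar}; this is the natural comparison when the isotropy is trivial. The categorical steps in Sections \ref{sec:lift} and \ref{sec:equiv} follow the pattern of \cite{KM,Mi}. The passage from a Morita equivalence of flows to an orbit equivalence is the averaging argument used by Ghys \cite{Gh} and Barbot \cite{Ba}.

In Section \ref{sec:rigid}, we introduce walls and tameness. In Section \ref{sec:key}, we prove the key result, which compares two lifts of one plot. In Section \ref{sec:lift}, we lift maps of orbit spaces to bibundles and prove the main theorem. In Section \ref{sec:equiv}, we obtain the equivalence of categories. In Section \ref{sec:dyn}, we treat actions and flows. In Section \ref{sec:non}, we give non-examples. One of them shows that tameness cannot be dropped, even for analytic foliations of closed manifolds.

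\section{Rigid Groupoids}
\label{sec:rigid}

\subsection{Conventions}
We use the language of \cite{KM}; see \cite{IZ} for diffeology, and \cite{Le,MM} for Lie groupoids. Smooth means $C^\infty$. Manifolds are Hausdorff and second-countable, with the exception of arrow spaces. Simply connected manifolds are connected.

By an \emph{\'etale groupoid} we mean an \'etale Lie groupoid with second-countable arrow space. Its orbits are countable. It is \emph{Hausdorff} if its arrow space is. The units always form an open set, and the groupoid is Hausdorff if and only if they form a closed set. A \emph{bisection} is a local section $\beta$ of the source map $s$ such that $t\beta$ is a diffeomorphism between open sets. Bisections have open images, and countably many of these images cover $G$. The groupoid is \emph{effective} if each arrow $\beta(x)$ is determined by $\germ_x t\beta$.

For any Lie groupoid $K$, we write $\pi: K_0 \to |K|$ for the quotient map. A smooth map $f: X \to Y$ of diffeological spaces is a \emph{local subduction} if, for each $x \in X$ and each plot $p$ of $Y$ with $p(r) = f(x)$, the plot $p$ has a smooth lift near $r$ that takes $r$ to $x$. Local diffeomorphisms are local subductions. So is $\pi$, because we can move any local lift by a local section of $s$.

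\subsection{Walls}

\begin{definition}
A closed subset $Z$ of a manifold $W$ is \emph{thin} if $B \setminus Z$ is non-empty and connected for every non-empty connected open subset $B$ of $W$.
\end{definition}

A closed set of topological dimension at most $\dim W - 2$ is thin \cite[Theorem IV.4]{HW}. A set that contains a piece of a hypersurface is not thin. In dimension one, only the empty set is thin.

\begin{lemma}\label{lem:thin}
A closed set $Z \subseteq W$ is thin if and only if it is nowhere dense and each point has arbitrarily small open neighbourhoods $B'$ with $B' \setminus Z$ connected. In particular, thinness is a local property, and it passes to closed subsets and to preimages under submersions.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds, that $B$ is open and connected, and that $B \setminus Z = A_1 \sqcup A_2$ with $A_1$ and $A_2$ open and non-empty. The closures of $A_1$ and $A_2$ cover $B$, so they meet at a point of $B$. For every neighbourhood $B' \subseteq B$ of this point, $B' \setminus Z$ is disconnected, which is a contradiction.

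If $Z' \subseteq Z$ is closed, then $B \setminus Z'$ contains the dense connected subset $B \setminus Z$, so it is connected. For a submersion, use product neighbourhoods.
\end{proof}

Let $G$ be an \'etale groupoid, and let $p: W \to G_0$ be smooth. A \emph{field along $p$} is a smooth map $g$, from an open subset of $W$ to $G$, with $sg = p$. Locally, each field has the form $\beta p$ for a bisection $\beta$. The \emph{unit field} is $1_p$. The set where two fields agree is open, and it is closed if $G$ is Hausdorff. Hence:
\begin{equation}\label{eq:cont}
\parbox{0.8\textwidth}{If $G$ is Hausdorff, two fields along $p$ on a connected open set that agree at one point agree everywhere.}
\end{equation}
For fields $g$ and $g'$ with the same domain, we define the closed sets
\[
Z(g,g') := \{ w \mid j^\infty_w (tg) = j^\infty_w (tg') \}, \qquad Z(g) := Z(g, 1_p),
\]
where $j^\infty_w$ denotes the infinite jet at $w$, including the value.

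\begin{definition}
Let $G$ be Hausdorff. The map $p$ is \emph{non-degenerate} if $Z(g)$ is thin for every non-unit field $g$ along $p$ with connected domain. We say that $G$ is \emph{wall-free} if the identity map of $G_0$ is non-degenerate. A set $Z(g)$ that violates this last condition is a \emph{wall}.
\end{definition}

For us, ``wall-free'' includes ``Hausdorff''. A wall-free groupoid is effective, because thin sets have empty interior. Call $G$ \emph{jet-determined} if an arrow $\beta(x)$ with $j_x^\infty(t\beta) = j_x^\infty \id$ is necessarily a unit. Such a groupoid is Hausdorff, since a limit of units has the jet of the identity, and it is wall-free.

\begin{lemma}\label{lem:pair}
Let $G$ be Hausdorff, and let $p$ be non-degenerate.
\begin{enumerate}
\item If $g$ and $g'$ are distinct fields along $p$ on a connected open set, then $Z(g,g')$ is thin.
\item If $\rho$ is a submersion, then $p\rho$ is non-degenerate.
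\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to work near a point $w \in Z(g,g')$. Write $g' = \beta p$ near $w$, and set $b := t\beta$. Since $tg(w) = b(p(w))$, the formula
\[
g'' := \bigl(\beta \circ b^{-1} \circ tg\bigr)^{-1} \cdot g
\]
defines a field along $p$ on a connected neighbourhood of $w$. It satisfies $tg'' = b^{-1} \circ tg$, so $Z(g'') = Z(g,g')$ near $w$. Its value $g''(w) = g'(w)^{-1}g(w)$ is not a unit, by \eqref{eq:cont}. Therefore $Z(g'')$ is thin.

For (ii), a non-unit field along $p\rho$ with connected domain is locally $g\rho$, for a non-unit field $g$ along $p$. We have $Z(g\rho) = \rho^{-1}(Z(g))$, and Lemma \ref{lem:thin} applies.
\end{proof}

\subsection{Vanishing paths}

\begin{definition}
A \emph{vanishing path} in an \'etale groupoid $G$ is a smooth map $g: [0,1) \to G$ such that
\begin{itemize}
\item $sg$ and $tg$ extend smoothly to $[0,1]$, and their values at $1$ lie in the same orbit;
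\item $g$ has no limit at $1$.
\end{itemize}
The groupoid is \emph{tame} if it has no vanishing path. It is \emph{rigid} if it is tame and wall-free.
\end{definition}

\begin{lemma}\label{lem:local}
Let $G$ be an \'etale Lie groupoid, and let $U_i$ be open subsets of $G_0$ whose union meets every orbit. Then $G$ is second-countable, Hausdorff, wall-free, or tame, if and only if all the restrictions $G|_{U_i}$ have the same property. These properties are invariant under Morita equivalence of \'etale groupoids.
\end{lemma}

\begin{proof}
Each property clearly passes to the restrictions. Conversely, suppose that the restrictions are Hausdorff, or wall-free. An arrow that is a limit of units is an isotropy arrow, and so is $\beta(x)$ for $x \in Z(\beta)$. Conjugation by a bisection moves a neighbourhood of such an arrow into some $G|_{U_i}$. So $G$ is Hausdorff, or wall-free, respectively.

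Given a vanishing path in $G$, choose bisections that take the two limit points to a single point of some $U_i$. Multiplying the end of the path by these bisections gives a vanishing path in $G|_{U_i}$.

For second-countability, cover $G_0$ by countably many open sets $V_k$, each taken into some $U_i$ by a bisection. Then each $G|_{V_k}$ is second-countable. The sources of the arrows from $V_k$ to $V_l$ form an open set, which we cover by the domains of countably many bisections with targets in $V_l$. Every arrow from $V_k$ to $V_l$ is the product of an arrow of $G|_{V_l}$ with a value of one of these bisections. So these arrows form a second-countable open set.

Finally, a Morita equivalence between $G$ and $H$ gives an \'etale groupoid over $G_0 \sqcup H_0$ that restricts to $G$ and to $H$, and in which both $G_0$ and $H_0$ meet every orbit.
\end{proof}

\begin{example}\label{ex:action}
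Let a countable group $\Gamma$ act smoothly on $M$. The action groupoid $\Gamma \ltimes M$ is Hausdorff. It is tame, because the $\Gamma$-component of a path of arrows is constant. It is therefore rigid if and only if
\[
Z(\gamma) := \{x \in M \mid j^\infty_x \gamma = j^\infty_x \id\}
\]
is thin for all $\gamma \neq 1$. In this case we call the action \emph{wall-free}. These sets are empty for jet-determined actions, and in particular for effective analytic actions on connected manifolds. By Lemma \ref{lem:local}, every effective quasifold groupoid in the sense of \cite{KM} is rigid.
\end{example}

\begin{example}\label{ex:complete}
A pseudogroup is \emph{complete} \cite{Ha} if any two points have neighbourhoods $U$ and $V$ such that each of its germs with source in $U$ and target in $V$ is the germ of an element defined on all of $U$. If the germ groupoid of a countably generated complete pseudogroup is Hausdorff, then it is tame. Indeed, by \eqref{eq:cont}, the end of a path as in the definition of tameness consists of germs of a single element defined on $U$, so it converges. Thus countably generated complete pseudogroups of analytic maps, or of isometries, are rigid. This includes the holonomy of Riemannian foliations on closed manifolds.
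\end{example}

\section{Two Lifts of a Plot Differ by Arrows}
\label{sec:key}

The following theorem takes the place of \cite[Lemma 2.14]{KM}.

\begin{theorem}\label{thm:key}
Let $G$ be a tame Hausdorff \'etale groupoid, and let $p: W \to G_0$ be smooth. The following are equivalent.
\begin{enumerate}
\item The map $p$ is non-degenerate.
\item For every open $W' \subseteq W$ and every smooth $q: W' \to G_0$ with $\pi q = \pi p$, there is exactly one field $g$ along $p$ on $W'$ with $tg = q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). We may take $W' = W$. If two fields have the same target on a non-empty connected open set $B$, then $Z(g,g') = B$, so $g = g'$ by Lemma \ref{lem:pair}. This proves uniqueness.

Let $O$ be the open set of points near which some field has target $q$. By uniqueness, these local fields glue to a field $g_O$ on $O$. Set $F := W \setminus O$. We must show that $F$ is empty. We begin with two observations.

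\smallskip
\emph{Step 1. If $A \subseteq W$ is non-empty and locally closed, there are an open set $V$ meeting $A$, and a field $g$ on $V$, such that $tg = q$ on $A \cap V$.}

Take countably many bisections $\beta_i$ whose images cover $G$. The sets
\[
D_i := \{w \in p^{-1}(\operatorname{dom}\beta_i) \mid t\beta_i p(w) = q(w)\}
\]
cover $W$, because $\pi q = \pi p$. Each is locally closed, hence a countable union of compact sets. By Baire's theorem on the locally compact space $A$, some $D_i$ contains a non-empty relatively open subset of $A$. Take $g = \beta_i p$.

Applying this to open sets $A$ shows that $O$ is dense.

\smallskip
\emph{Step 2. If $c: [0,1] \to W$ is smooth and $c([0,1)) \subseteq O$, there is a field $g$ near $c(1)$ with $g(c(\theta)) = g_O(c(\theta))$ for all $\theta < 1$ close to $1$.}

The path $g_O c$ has source $pc$ and target $qc$. These are smooth on $[0,1]$ and end in the same orbit. By tameness, $g_O c$ has a limit. Take $g = \beta p$, where $\beta$ is a bisection through this limit.

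\smallskip
Now suppose that $F \neq \emptyset$. By Step 1, there are a coordinate ball $V$ centred at a point of $F$, and a field $g_*$ on $V$, with $tg_* = q$ on $F \cap V$. After shrinking $V$, both $q$ and $tg_*$ map it into one chart of $G_0$. In this chart, set $u := q - tg_*$. Then $u$ vanishes on $F \cap V$. There are two cases.

\smallskip
\emph{Case 1. Some derivative of $u$ is non-zero at some point of $F \cap V$.}

Let $k \geq 1$ be the least order of such a derivative, and let $x \in F \cap V$ be a point where it is non-zero. Then some partial derivative $v$ of order $k-1$ of a component of $u$ vanishes on $F \cap V$ and has $dv_x \neq 0$. Choose coordinates $(w_1, \dots, w_n)$ centred at $x$ with $w_1 = v$. Near $x$, the set $F$ lies in the hyperplane $\{w_1 = 0\}$.

Apply Step 2 to the two halves of the $w_1$-axis. We get fields $g_+$ and $g_-$ on a ball $B$ centred at $x$. We take $B$ so small that the open half-balls $B_\pm := B \cap \{\pm w_1 > 0\}$ lie in $O$. The field $g_\pm$ agrees with $g_O$ at some point of $B_\pm$, hence on all of $B_\pm$ by \eqref{eq:cont}.

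By continuity, $tg_+$ and $tg_-$ both have the same infinite jet as $q$ along $B \cap \{w_1 = 0\}$. So $Z(g_+,g_-)$ is not thin, and Lemma \ref{lem:pair} gives $g_+ = g_-$. Then $tg_+ = q$ on $B$. This contradicts $x \in F$.

\smallskip
\emph{Case 2. All derivatives of $u$ vanish on $F \cap V$.}

Let $C$ be a connected component of $V \setminus F$. We claim that $g_O = g_*$ on $C$. Follow a straight segment from a point of $C$ to the centre of $V$, and let $x$ be its first point in $F$. Step 2 gives a field $g$, on a ball $B \subseteq V$ about $x$, that agrees with $g_O$ on the part of the segment just before $x$. Let $C'$ be the component of $B \setminus F$ that contains this part. Then $C' \subseteq C$, and $g = g_O$ on $C'$ by \eqref{eq:cont}.

The boundary of $C'$ in $B$ lies in $F$. At each of its points,
\[
j^\infty(tg) = j^\infty q = j^\infty(tg_*).
\]
The first equality holds by continuity from $C'$, and the second by the assumption of this case. So this boundary lies in $Z := Z(g, g_*|_B)$.

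Suppose that $g \neq g_*|_B$. Then $Z$ is thin by Lemma \ref{lem:pair}, so $B \setminus Z$ is connected and dense in $B$. It meets $C'$ and misses the boundary of $C'$, so it is contained in $C'$. Therefore $tg = q$ on a dense subset of $B$, hence on $B$. This contradicts $x \in F$.

So $g_* = g = g_O$ on $C'$, and \eqref{eq:cont} gives $g_* = g_O$ on $C$, as claimed. Since $C$ was arbitrary, $tg_* = q$ on all of $V$. This contradicts the fact that $V$ meets $F$. We have proved (ii).

\smallskip
Conversely, assume (ii). Suppose that $g$ is a non-unit field with connected domain, and that $Z := Z(g)$ is not thin. On the interior of $Z$, both $g$ and $1_p$ have target $p$, so by uniqueness this interior is empty. Hence there is a connected open set $B$ such that $B \setminus Z = A_1 \sqcup A_2$, with $A_1$ and $A_2$ open and non-empty. Define $q: B \to G_0$ by
\begin{equation}\label{eq:cut}
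q := tg \ \text{ on } A_1, \qquad q := p \ \text{ on } B \setminus A_1.
\end{equation}
This map is smooth. Indeed, the boundary $\partial A_1$ in $B$ lies in $Z$. So near a point of $\partial A_1$, in coordinates, $q - p = \chi_{A_1} u$, where $\chi_{A_1}$ is the indicator function and $u$ is smooth and flat on $\partial A_1$. By Taylor's theorem, such a product is differentiable, and its partial derivatives $\chi_{A_1}\partial_i u$ have the same form.

By (ii), $q$ is the target of a field on $B$. By uniqueness, this field equals $g$ on $A_1$ and $1_p$ on $A_2$. By \eqref{eq:cont}, $g$ is the unit field, which is a contradiction.
\end{proof}

Taking $p$ to be the identity answers the question in \cite[Section 7]{KM}.

\begin{corollary}\label{cor:orbit}
If $G$ is rigid, then every smooth orbit-preserving map from an open subset of $G_0$ to $G_0$ has the form $t\sigma$, for a unique local section $\sigma$ of $s$. In particular, it is a local diffeomorphism.

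If a countable group $\Gamma$ has a wall-free action on $M$, for instance a jet-determined one, then every smooth orbit-preserving map from a non-empty connected open subset of $M$ to $M$ is the restriction of a unique element of $\Gamma$.
\end{corollary}

\section{Lifting Maps Between Orbit Spaces}
\label{sec:lift}

We recall how bibundles are described by cocycles \cite[Section 3]{Le}. Let $K$ be a Lie groupoid, and let $\{W_i\}$ be an open cover of $K_0$. The pullback of $K$ to $\bigsqcup W_i$ has arrow space $\bigsqcup K_{ij}$, where $K_{ij} := s^{-1}(W_i) \cap t^{-1}(W_j)$. A smooth functor from this pullback to $G$ determines a bibundle $K \to G$. Up to isomorphism, every bibundle arises in this way from every sufficiently fine cover. For two functors on the same cover, the isomorphisms between their bibundles correspond bijectively to the smooth natural transformations.

The object maps $p_i: W_i \to G_0$ of the functor are local lifts of the induced map $|K| \to |G|$. When $G$ is \'etale, we call the bibundle \emph{submersive} if the $p_i$ are submersions, and \emph{\'etale} if they are local diffeomorphisms. These are the corresponding conditions on its right anchor.

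\begin{definition}
Let $K$ be a Lie groupoid, and let $G$ be a Hausdorff \'etale groupoid. A smooth map $f: |K| \to |G|$ is \emph{non-degenerate} if each point of $K_0$ has a neighbourhood $W$ with a non-degenerate map $p: W \to G_0$ such that $\pi p = f\pi$.
\end{definition}

\begin{theorem}\label{thm:lift}
Let $G$ be a tame Hausdorff \'etale groupoid, and let $K$ be any Lie groupoid. Every non-degenerate map $f: |K| \to |G|$ is induced by a bibundle. Between any two bibundles that induce $f$, there is exactly one isomorphism.
\end{theorem}

\begin{proof}
Cover $K_0$ by the domains of non-degenerate lifts $p_i: W_i \to G_0$. The maps $p_i s$ and $p_j t$ from $K_{ij}$ to $G_0$ agree after composition with $\pi$. The first is non-degenerate in each chart of $K_{ij}$, by Lemma \ref{lem:pair}. Theorem \ref{thm:key} gives, in each chart, a unique field along $p_i s$ with target $p_j t$. These fields glue to a smooth map $\Phi: K_{ij} \to G$.

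On the manifold of composable pairs $(k',k)$, the maps $\Phi(k'k)$ and $\Phi(k')\Phi(k)$ are fields along $(k',k) \mapsto p_i(s(k))$ with the same target. Since $(k',k) \mapsto s(k)$ is a submersion, they are equal. So $\Phi$ is a functor, and its bibundle induces $f$.

Take another bibundle that induces $f$. After refining the cover, it is given by a functor $\Phi'$ with object maps $p_i'$. There is exactly one field $\eta_i$ along $p_i$ with target $p_i'$. On $K_{ij}$, the maps $\eta_j(t(k))\Phi(k)$ and $\Phi'(k)\eta_i(s(k))$ are fields along $p_i s$ with target $p_j' t$, so they are equal. Thus $(\eta_i)$ is the unique smooth natural transformation from $\Phi$ to $\Phi'$.
\end{proof}

\begin{proposition}\label{prop:nondeg}
Let $G$ be a Hausdorff \'etale groupoid. A smooth map $f: |K| \to |G|$ is non-degenerate in each of the following cases.
\begin{enumerate}
\item $G$ is rigid and $f$ is a local subduction. In this case, every local lift of $f$ is a submersion.
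\item $f$ has local lifts $p$ such that $p(w)$ has trivial isotropy for all $w$ outside a thin set.
\item $G$ and $K_0$ are real-analytic, and $f$ has analytic local lifts $p$ such that $p(w)$ has trivial isotropy for a dense set of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $p$ be a local lift, defined near $x$. Both $f$ and $\pi: K_0 \to |K|$ are local subductions. So there is a smooth map $r$, from a neighbourhood of $p(x)$ to $K_0$, with $r(p(x)) = x$ and $f\pi r = \pi$. Then $pr$ preserves $G$-orbits, so it is a local diffeomorphism by Corollary \ref{cor:orbit}. Therefore $p$ is a submersion at $x$. It is non-degenerate by Lemma \ref{lem:pair}.

Now let $g$ be a non-unit field along $p$ with connected domain. At each $w \in Z(g)$, the arrow $g(w)$ is a non-trivial isotropy arrow. This proves (ii). In case (iii), $g$ is analytic, so $Z(g)$ is either empty or the whole domain. The second possibility is excluded by the hypothesis.
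\end{proof}

We can now prove the main theorem, with a fourth equivalent condition.

\begin{theorem}\label{thm:main}
For a tame Hausdorff \'etale groupoid $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is wall-free.
\item Every smooth orbit-preserving map $h: U \to G_0$, with $U \subseteq G_0$ open, is $t\sigma$ for a unique section $\sigma: U \to G$ of $s$.
\item For every Lie groupoid $K$, every local subduction $|K| \to |G|$ is induced by a bibundle, which is unique up to a unique isomorphism.
\item $G$ is effective, and for every effective \'etale groupoid $K$, every diffeomorphism $|K| \to |G|$ is induced by an \'etale bibundle.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem \ref{thm:key}. They imply (iii) by Theorem \ref{thm:lift} and Proposition \ref{prop:nondeg}.

Assume (iii), and view $U$ as a groupoid with only unit arrows. The inclusion and $h$ are two functors $U \to G$ that induce the local subduction $\pi|_U$. A smooth natural transformation between them is exactly a section $\sigma$ with $t\sigma = h$. This gives (ii).

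Assume (i). Then $G$ is effective. A diffeomorphism $f: |K| \to |G|$ is induced by a bibundle, and its local lifts are submersions. Since $f$ is injective, each fibre of a local lift lies in a $K$-orbit, so it is countable. Hence the lifts are local diffeomorphisms. This gives (iv).

Finally, assume (iv), and suppose that $Z(g)$ is a wall. It has empty interior, because $G$ is effective. Take $A_1$, $A_2$ and $q$ as in \eqref{eq:cut}, with $p = \id$, and take a point $x \in B$ in the closures of both $A_1$ and $A_2$. Then $j^\infty_x q = j^\infty_x \id$, so $q$ restricts to a diffeomorphism $h$ between neighbourhoods of $x$. Let $K$ be the germ groupoid of the pseudogroup generated by $h$ and by the maps $t\beta$, for the bisections $\beta$ of $G$. It is an effective \'etale groupoid with the same orbits as $G$.

By (iv), there are a neighbourhood $W$ of $x$ and a smooth functor $\Phi: K|_W \to G$ whose object map is injective. The arrow $\germ_x h$ is a limit of units, because $h$ is the identity on $A_2$. The units of $G$ are closed and open, so $\Phi(\germ_y h)$ is a unit for all $y$ near $x$. By injectivity, $h(y) = y$ for these $y$. Then $Z(g)$ meets $A_1$, which is a contradiction.
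\end{proof}

\begin{theorem}\label{thm:det}
Let $G$ be rigid, let $K$ be an effective \'etale groupoid, and let $f: |K| \to |G|$ be a diffeomorphism. Then each point of $K_0$ has a neighbourhood $W$ such that $K|_W$ is isomorphic to an open subgroupoid of $G$. If $K$ is tame, then $f$ is induced by an invertible bibundle.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(iv), for small $W$ there is a smooth functor $\Phi: K|_W \to G$ whose object map $p$ is an open embedding. It is a local diffeomorphism on arrows, because both groupoids are \'etale. The germ associated to $\Phi(k)$ is the conjugate by $p$ of the germ associated to $k$. Since $K$ is effective, $\Phi$ is injective. This proves the first claim.

It follows from Lemma \ref{lem:local} that $K$ is wall-free. If $K$ is also tame, then Theorem \ref{thm:main}(iii) applies to both groupoids. Lift $f$ and $f^{-1}$ to bibundles. Their compositions induce identity maps, so they are isomorphic to identity bibundles.
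\end{proof}

\section{From Orbit Spaces to Rigid Groupoids}
\label{sec:equiv}

\begin{definition}
A diffeological space is \emph{rigid} if, for some $n$, it is covered by countably many D-open subsets, each diffeomorphic to the orbit space of a rigid groupoid of dimension $n$.
\end{definition}

The diffeological quasifolds of \cite{IZP,KM} are rigid. They remain so if their affine local models are replaced by analytic or jet-determined ones.

\begin{theorem}\label{thm:equiv}
The quotient functor is an equivalence from the category of rigid groupoids and isomorphism classes of submersive bibundles, to the category of rigid diffeological spaces and local subductions. Under this equivalence, locally invertible bibundles correspond to local diffeomorphisms.
\end{theorem}

\begin{proof}
A submersive bibundle induces a local subduction, because submersions have local sections through every point. The functor is full and faithful by Theorem \ref{thm:main} and Proposition \ref{prop:nondeg}(i).

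Locally invertible bibundles induce local diffeomorphisms \cite[Section 3]{KM}. Conversely, suppose that a bibundle induces a diffeomorphism between two open subsets of the orbit spaces. Its restriction over these subsets is invertible, by Theorem \ref{thm:det} and the uniqueness of lifts.

It remains to show that each rigid space $X$ is an orbit space. Write $X = \bigcup X_i$ with $X_i \cong |G_i|$, and let $T_i$ be the base of $G_i$. The quotient maps assemble into a surjective local subduction $\Pi: T := \bigsqcup T_i \to X$. Let $G$ be the groupoid of germs of diffeomorphisms $\psi$ between open subsets of $T$ such that $\Pi\psi = \Pi$.

If $\Pi(x) = \Pi(y)$, there are smooth germs $r: (T,x) \to (T,y)$ and $r': (T,y) \to (T,x)$ that commute with $\Pi$. By Corollary \ref{cor:orbit}, both $r'r$ and $rr'$ are invertible, so $r$ is an arrow of $G$. Thus the orbits of $G$ are the fibres of $\Pi$, and $|G| \cong X$. The same corollary shows that $G|_{T_i} \cong G_i$. By Lemma \ref{lem:local}, $G$ is rigid.
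\end{proof}

Karshon and Miyamoto also ask which leaf spaces are quasifolds. We obtain a necessary condition in general, and a characterization in the tame case.

\begin{corollary}\label{cor:quasifold}
If the leaf space of a foliation is a diffeological quasifold, then each point lies on a transversal with coordinates in which all holonomy maps from that transversal to itself are locally affine. If the \'etale holonomy groupoid is tame, then the leaf space is a diffeological quasifold if and only if this groupoid is a quasifold groupoid.
\end{corollary}

\begin{proof}
By \cite[Sections 3 and 4]{KM}, diffeological quasifolds are exactly the orbit spaces of effective quasifold groupoids. These groupoids are rigid, so Theorem \ref{thm:det} applies. It gives the first claim. In the tame case it gives a Morita equivalence of \'etale groupoids, and such an equivalence identifies the restrictions to small open sets.
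\end{proof}

\section{Orbit Spaces Determine Actions and Flows}
\label{sec:dyn}

\subsection{Group actions}

\begin{theorem}\label{thm:action}
Let countable groups $\Gamma$ and $\Lambda$ have wall-free actions on simply connected manifolds $M$ and $N$. Every diffeomorphism $f: M/\Gamma \to N/\Lambda$ lifts to a diffeomorphism $u: M \to N$ with $u\Gamma u^{-1} = \Lambda$.
\end{theorem}

\begin{proof}
The local lifts of $f$ are non-degenerate by Proposition \ref{prop:nondeg}. By Theorem \ref{thm:key}, any two of them differ on their common domain by a unique locally constant map to $\Lambda$. These maps form the cocycle of a principal $\Lambda$-bundle over $M$, which is trivial. So $f$ has a global smooth lift $u$. Similarly, $f^{-1}$ has a global smooth lift $u'$.

By Corollary \ref{cor:orbit}, $u'u \in \Gamma$ and $uu' \in \Lambda$, so $u$ is a diffeomorphism. For $\gamma \in \Gamma$, the map $u\gamma u^{-1}$ preserves $\Lambda$-orbits, so it belongs to $\Lambda$. The reverse inclusion follows by symmetry.
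\end{proof}

\begin{example}
Let $\Gamma$ and $\Lambda$ be lattices in $\mathrm{PSL}_2(\R)$. Then $\R P^1/\Gamma$ and $\R P^1/\Lambda$ are diffeomorphic if and only if $\Gamma$ and $\Lambda$ are conjugate in $\mathrm{PGL}_2(\R)$. To see this, apply Theorem \ref{thm:action} to the groups of all their lifts to the universal cover of $\R P^1$. The Schwarzian derivative of the conjugacy $u$ is an invariant quadratic differential. It vanishes at the fixed points of hyperbolic elements, which are dense. So $u$ is projective.
\end{example}

\subsection{Flows}
Let $X$ be a nowhere vanishing vector field on a closed connected manifold $M$, with flow $\varphi$. Choose an immersion $j: T \to M$ of a finite disjoint union of open discs of codimension one, transverse to $X$ and meeting every orbit. Then
\[
G_X := \{(x,r,y) \in T \times \R \times T \mid \varphi_r(j(x)) = j(y)\}
\]
is a Hausdorff \'etale groupoid. It is Morita equivalent to $\R \ltimes M$, and its orbit space is $M/\R$. Its non-unit isotropy arrows have $r \neq 0$, and their germs are the iterated return maps of closed orbits. We call the flow \emph{rigid} if $G_X$ is rigid.

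We call the flow \emph{geodesible} if it preserves a \emph{continuous} one-form $\alpha$ with $\alpha(X) = 1$. This is weaker than the usual notion, in which $\alpha$ is smooth. Reeb flows, geodesic flows, and suspensions are geodesible. So are Anosov flows: take $\ker\alpha$ to be the sum of the strong stable and strong unstable bundles. The computation in the next proof goes back to Wadsley \cite{Wa} and Sullivan \cite{Su}.

\begin{lemma}\label{lem:flow}
A geodesible flow is rigid in each of the following cases.
\begin{enumerate}
\item No closed orbit has a linearized return map of finite order.
\item $M$ and $X$ are real-analytic, and $\varphi_r \neq \id$ for all $r \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x(\theta), r(\theta), y(\theta))$ be a smooth path in $G_X$. Differentiate the equation $\varphi_r(j(x)) = j(y)$, and apply $\alpha$. Since $\alpha$ is invariant, we get
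\begin{equation}\label{eq:period}
r' = \alpha\bigl((jy)'\bigr) - \alpha\bigl((jx)'\bigr).
\end{equation}
If $x$ and $y$ extend smoothly to $[0,1]$, then $r'$ is bounded. So $r$ converges at $1$, and so does the path. Thus $G_X$ is tame.

We show that $G_X$ is jet-determined. In case (i), no non-unit isotropy arrow has the identity as its derivative. In case (ii), choose $j$ analytic, and suppose that the return map of $(x,r,x)$ is infinitely tangent to the identity. Being analytic, it is the identity near $x$. By \eqref{eq:period}, the return time is constant near $x$. So $\varphi_r$ fixes an open piece of the transversal pointwise, hence an open subset of $M$, hence all of $M$. Therefore $r = 0$.
\end{proof}

\begin{theorem}\label{thm:flow}
Let $\varphi$ and $\varphi'$ be rigid flows on closed connected manifolds $M$ and $M'$. Every diffeomorphism $f: M/\R \to M'/\R$ is induced by a diffeomorphism $M \to M'$ that takes orbits onto orbits.
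\end{theorem}

\begin{proof}
By Theorem \ref{thm:det}, $f$ is induced by an invertible bibundle between $\R \ltimes M$ and $\R \ltimes M'$. This is a manifold $P$ with two commuting actions of $\R$, written on the left and on the right, and with maps $a: P \to M$ and $a': P \to M'$. The map $a$ is a principal bundle for the right action, and $a(r \cdot z) = \varphi_r(a(z))$. The map $a'$ is a principal bundle for the left action. Finally, $f\pi a = \pi a'$.

Principal $\R$-bundles are trivial, so $a$ has a smooth section $\sigma$. Define a smooth function $c$ by
\[
r \cdot \sigma(x) = \sigma(\varphi_r x) \cdot c(r,x).
\]
It satisfies $c(r+\rho, x) = c(\rho, \varphi_r x) + c(r,x)$. The left action is proper, and $\sigma(M)$ is compact. So there is $R > 0$ such that $R \cdot \sigma(M)$ is disjoint from $\sigma(M)$. This means that $c(R,x) \neq 0$ for all $x$.

We now average. Define a new section by
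\[
\tilde\sigma(x) := \sigma(x) \cdot b(x), \qquad b(x) := -\frac1R \int_0^R c(\rho,x)\, d\rho.
\]
The function associated to $\tilde\sigma$ is
\[
\tilde c(r,x) = c(r,x) + b(x) - b(\varphi_r x) = \frac1R \int_0^R \bigl( c(r+\rho,x) - c(\rho,x) \bigr)\, d\rho.
\]
Therefore $\partial_r \tilde c(r,x) = c(R, \varphi_r x)/R$. This is bounded away from zero, so $r \mapsto \tilde c(r,x)$ is a diffeomorphism of $\R$ for each $x$.

Define $\ell: P \to \R$ by $z = \tilde\sigma(a(z)) \cdot \ell(z)$. Then $\ell(r \cdot z) = \ell(z) + \tilde c(r,a(z))$, so $\ell$ maps each fibre of $a'$ diffeomorphically onto $\R$. Hence $\tilde\sigma(M) = \ell^{-1}(0)$ meets each fibre of $a'$ exactly once, and transversally. So $a'\tilde\sigma: M \to M'$ is a diffeomorphism. It induces the bijection $f$, so it takes orbits onto orbits.
\end{proof}

The diffeomorphism may reverse the direction of time, which the orbit space does not record. Anosov flows and non-degenerate Reeb flows satisfy Lemma \ref{lem:flow}(i), because their linearized return maps have no eigenvalue that is a root of unity. Irrational linear flows on the two-torus satisfy it because they have no closed orbits; this is the case treated in \cite{DI}.

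For a contact form $\lambda$, the two-form $d\lambda$ is basic for the Reeb flow. It therefore descends to a diffeological two-form $\omega$ on the orbit space \cite{HMS}.

\begin{corollary}
Let $\lambda$ and $\lambda'$ be contact forms with rigid Reeb flows, on closed connected manifolds $M$ and $M'$, and assume that $H^1(M;\R) = 0$. If $(M/\R, \omega)$ and $(M'/\R, \omega')$ are isomorphic, then some diffeomorphism $M \to M'$ pulls $\lambda'$ back to $\lambda$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:flow} gives a diffeomorphism $v$ with $v^*d\lambda' = d\lambda$. So $v^*\lambda' = \lambda + du$ for some function $u$. The map $\psi(x) := \varphi_{u(x)}(x)$ satisfies $\psi^*\lambda = \lambda + du$. This is a contact form, so $\psi$ is a local diffeomorphism. It is also homotopic to the identity, so it is a diffeomorphism. Then $(v\psi^{-1})^*\lambda' = \lambda$.
\end{proof}

The \emph{space of oriented geodesics} of a closed Riemannian manifold $S$ is the orbit space of the geodesic flow on the unit tangent bundle $T^1S$. The next statement assumes nothing about two-forms.

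\begin{corollary}
Two closed connected oriented surfaces $S$ and $S'$ of negative curvature are homothetic if and only if their spaces of oriented geodesics are diffeomorphic.
\end{corollary}

\begin{proof}
A homothety induces such a diffeomorphism. Conversely, the geodesic flows are Anosov, so Theorem \ref{thm:flow} gives a diffeomorphism $v: T^1S \to T^1S'$ that takes orbits onto orbits. After composing with the flip of $T^1S'$ if necessary, $v$ preserves their direction. The rest is a standard reduction to marked length spectra.

Let $\lambda$ and $\lambda'$ be the Liouville forms. The form $v^*d\lambda'$ has the same kernel as $d\lambda$, so it equals $\kappa\, d\lambda$ for a function $\kappa$. Since it is closed, $\kappa$ is constant along orbits. There is a dense orbit, so $\kappa$ is constant. Thus $v^*\lambda' - \kappa\lambda$ is closed. Because $H^1(T^1S;\R) = H^1(S;\R)$, its periods define a homomorphism $e: \pi_1(S) \to \R$.

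The group $\pi_1(S)$ is the quotient of $\pi_1(T^1S)$ by its centre, so $v$ induces an isomorphism $\vartheta: \pi_1(S) \to \pi_1(S')$. Let $L$ and $L'$ denote the lengths of the closed geodesics in free homotopy classes. Integrating over closed orbits gives
\[
L'(\vartheta(\gamma)) = \kappa L(\gamma) + e(\gamma) \qquad \text{for all } \gamma \neq 1.
\]
Replacing $\gamma$ by $\gamma^{-1}$ shows that $e = 0$, and hence that $\kappa > 0$. The isomorphism $\vartheta$ is induced by a diffeomorphism of surfaces. By the theorem of Otal \cite{Ot} and Croke \cite{Cr}, two negatively curved metrics on a closed surface with the same marked length spectrum are isometric. So $S'$ is isometric to a rescaling of $S$.
\end{proof}

\section{Non-examples}
\label{sec:non}

In dimension one, wall-free is the same as jet-determined, and the non-example in \cite[Section 7]{KM} has a wall consisting of one point. In higher dimensions the two conditions differ.

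\begin{example}
Let $\Z$ act on $\mathbb{C}$ through the map $z \mapsto z\exp(i e^{-1/|z|^2})$, extended by $0 \mapsto 0$. For each non-trivial element $\gamma$, we have $Z(\gamma) = \{0\}$. This action is not jet-determined, but it is wall-free, so all our results apply to it.

In contrast, let $h \geq 0$ be a bounded smooth function on $\R^2$ that vanishes exactly on the segment $\{0\} \times [-1,1]$, and is flat there. The time-one map of $h\,\partial_x$ generates an action of $\Z$ that is free on a connected, open, dense set. Yet the segment is a wall, so orbit-preserving maps need not be locally given by the action. Thus it is \emph{local} connectivity of the complement that matters.
\end{example}

\begin{example}
The affine lemma of \cite{KM} holds for $C^1$ maps, but Corollary \ref{cor:orbit} does not. The map that equals $x$ for $x \leq 0$, and $x/(1+x)$ for $x \geq 0$, is $C^1$ and preserves the orbits of $\mathrm{PSL}_2(\Z)$. Near $0$, it is not an element of this group.
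\end{example}

\begin{example}
The Hopf flow on $S^3$ and the product flow on $S^2 \times S^1$ are analytic and geodesible, and both have orbit space $S^2$. So periodic flows must be excluded from Theorem \ref{thm:flow}.
\end{example}

Finally, we show that analyticity and compactness do not replace tameness in Theorem \ref{thm:det} or in Corollary \ref{cor:quasifold}.

\begin{proposition}
There are real-analytic codimension-one foliations of the torus and of $\R P^2 \times S^1$ whose leaf spaces are the same diffeological quasifold, and whose holonomy groupoids are not Morita equivalent.
\end{proposition}

\begin{proof}
Let $\Gamma := \{\pm 2^k \mid k \in \Z\}$ act on $\R^n \setminus \{0\}$ by multiplication, for $n = 2$ and $n = 3$. The quotients are the two manifolds in the statement. The components of the level sets of the coordinate $x_1$ descend to the leaves of an analytic foliation.

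All these level sets are connected, except for the zero level when $n = 2$. That level has two components, and $-1$ exchanges them. So in both cases the leaves correspond to the $\Gamma$-orbits in $\R$. Since $x_1$ is a surjective submersion, both leaf spaces are diffeomorphic to $\R/\Gamma$.

The only leaf with non-trivial holonomy comes from the zero level. Its holonomy group is the stabilizer in $\Gamma$ of a component of that level. This is $\Z$ when $n = 2$, and $\Z \times \Z/2\Z$ when $n = 3$. Morita equivalences preserve isotropy groups, so the holonomy groupoids are not Morita equivalent.
\end{proof}

On the torus, the germs of $x \mapsto -x$ at points $x > 0$ are holonomy germs, but the germ at $0$ is not. As $x$ tends to $0$, they form a vanishing path.

\end{document}
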